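\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{metatheorem}{Metatheorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Non-autonomous rough semilinear PDEs\\ from a single a priori estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

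\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gerasimovi\v cs, Hocquet and Nilssen on existence and uniqueness of local mild solutions to
$du_t=(L_tu_t+N(u_t))dt+\sum_{i}F_i(u_t)d\X^i_t$,
where $\X$ is a rough path of H\"older exponent $\gamma>1/3$ and $F$ loses fewer than $\gamma$ units of spatial regularity. The proof rests on one a priori bound for an explicit scheme, obtained by induction along the grid. Applied to pairs of paths, in a norm which magnifies their difference, the same bound gives convergence of the scheme, uniqueness, and Lipschitz dependence on the data. We use no sewing map, no fixed point theorem and no compactness.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

This paper concerns the rough parabolic problem
\begin{equation}\label{eq}
du_t=(L_tu_t+N(u_t))\,dt+\sum_{i=1}^dF_i(u_t)\,d\X^i_t,\quad t\in[0,T],\qquad u_0=x\in\BB_0,
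\end{equation}
posed in a scale of Banach spaces $(\BB_\alpha)$. The driver $\X$ is a two-step rough path, which need not be geometric. The operators $L_t$ generate a propagator $S_{t,s}$, and \eqref{eq} is read in the mild form
\begin{equation}\label{mild}
u_t=S_{t,0}x+\int_0^tS_{t,r}N(u_r)\,dr+\int_0^tS_{t,r}F(u_r)\cdot d\X_r .
\end{equation}

The pathwise study of \eqref{mild} goes back to Gubinelli, Lejay and Tindel \cite{GLT} and to Gubinelli and Tindel \cite{GT}. It was continued by Deya, Gubinelli and Tindel \cite{DGT} and by Gerasimovi\v cs and Hairer \cite{GH}. Gerasimovi\v cs, Hocquet and Nilssen \cite{GHN} then treated time-dependent operators and unbounded noise coefficients. Informally, their result is the following (for precise statements see Theorems \ref{thm:main}, \ref{thm:stab} and \ref{thm:weak}).

\begin{metatheorem}
Suppose that $N$ is locally Lipschitz and loses less than one unit of regularity, and that $F$ has three derivatives and loses less than $\gamma$. Then \eqref{mild} has exactly one maximal solution controlled by $X$. This solution is a continuous function of $(x,\X)$, and it solves \eqref{eq} weakly.
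\end{metatheorem}

The proof in \cite{GHN} follows the method of controlled paths \cite{Gub}. A sewing lemma adapted to $S$ defines the rough convolution on a Banach space of controlled paths. One estimates this convolution, the composition with $F$, and the difference of two such compositions. A contraction argument is run at an auxiliary exponent $\gamma'<\gamma$, and the exponent $\gamma$ is recovered afterwards. Later work, for instance \cite{ALT,BGL,HN,Tappe}, also constructs a rough convolution and then looks for a fixed point.

Our aim is to prove the same theorem with much less. We estimate one quantity, the remainder $E_{t,s}$ in the second-order expansion of \eqref{mild} over $[s,t]$, in one norm,
\[
\|y\|_{t-s}=|y|_0+(t-s)^{-1}|y|_{-1}.
\]
Subcriticality says that $E_{t,s}$ should be $O((t-s)^\eps)$ in this norm, while a bound $O(1)$ is already enough to make $u$ controlled. Because of this gap, an induction along the grid bounds the explicit scheme for \eqref{mild}, even when small errors are made at each step. The bound involves only two derivatives of $F$. We then regard two approximate solutions as a single path in $\BB_0\times\BB_0$, normed by
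\[
\max\{|y|_0,\ |z|_0,\ \lambda^{-1}|y-z|_0\}.
\]
The third derivative of $F$ makes the product equation satisfy the hypotheses of the a priori bound uniformly in $\lambda$. So the pair is bounded, which means that its components are $O(\lambda)$ apart. This replaces all the estimates on differences of controlled paths.

The ingredients have earlier sources. Defining solutions by a local expansion, and constructing them with the corresponding scheme, is the method of Davie \cite{Davie}. The work closest to ours is that of Deya \cite{Deya}, who adapted this method to parabolic equations, with a remainder measured in two spatial norms and an algorithm that removes points from a partition. He considers an autonomous operator on a bounded domain and Nemytskii coefficients, and obtains global existence, uniqueness and continuity by successive arguments. Our Lemma \ref{lem:riemann} is a finite-sum form of the dyadic argument behind the sewing lemma \cite{FP} and its parabolic version \cite{GT}. The idea of adjoining a rescaled difference to a system, so that a uniform bound yields convergence, comes from Lyons' treatment of Picard iterates \cite{Lyons}. What we contribute is the observation that, combined with the norm above, these ideas reduce the theorem of \cite{GHN} to one induction.

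Section \ref{sec:results} contains the setting and the statements. Section \ref{sec:sums} estimates Riemann sums and characterizes solutions by their remainder. Section \ref{sec:proof} proves the theorems. No result from rough path theory is used. As in the main theorem of \cite{GHN}, the propagator is given, and we do not discuss its construction.

\subsection{General notation}

The horizon $T<\infty$ is fixed. We write $A\lesssim_R B$ if $A\le CB$ for a constant $C$ depending on $R$ and on the data of the problem. A partition $\pi$ is viewed both as a set of points and as a set of intervals $[p,q]$, and $|\pi|$ is its mesh. For $z=(z_i)$ and $Z=(Z_{ij})$ we put $z\cdot X=\sum_iz_iX^i$ and $Z:\XX=\sum_{i,j}Z_{ij}\XX^{ij}$.

\section{Settings and main results}\label{sec:results}

\subsection{Functional analytic framework}

Fix $\gamma\in(1/3,1/2]$. Let $(\BB_\alpha,|\cdot|_\alpha)_{\alpha\in\R}$ be Banach spaces such that, for $\alpha\le\beta$, the space $\BB_\beta$ embeds continuously and densely in $\BB_\alpha$, and
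\begin{equation}\label{interp}
|y|_{(1-\theta)\alpha+\theta\beta}\lesssim|y|_\alpha^{1-\theta}|y|_\beta^\theta,\qquad \theta\in[0,1].
\end{equation}

\begin{ass}\label{ass:S}
The operators $(S_{t,s})_{0\le s\le t\le T}$ form a strongly continuous family on $\BB_\alpha$ for every $\alpha\in(-3\gamma,0]$, with $S_{t,t}=\id$ and $S_{t,r}S_{r,s}=S_{t,s}$. For $-3\gamma<\alpha\le\beta\le0$ and $s<t$,
\begin{align}
|S_{t,s}y|_\beta&\lesssim(t-s)^{\alpha-\beta}|y|_\alpha,\label{S1}\\
|(S_{t,s}-\id)y|_\alpha&\lesssim(t-s)^{\beta-\alpha}|y|_\beta\qquad\text{if }\beta-\alpha\le1.\label{S2}
\end{align}
\end{ass}

\begin{rem}
This holds for every propagator on the range $(-3\gamma,0]$ in the sense of \cite{GHN}. By definition, such a propagator is strongly continuous and bounded on each $\BB_\alpha$ in the range, and satisfies $|S_{t,s}y|_{\alpha+1}\lesssim(t-s)^{-1}|y|_\alpha$ and $|(S_{t,s}-\id)y|_\alpha\lesssim(t-s)|y|_{\alpha+1}$. By \eqref{interp}, $|S_{t,s}y|_{\alpha+\theta}\lesssim(t-s)^{-\theta}|y|_\alpha$ for $\theta\in[0,1]$. This gives \eqref{S1}, after halving $[s,t]$ if $\beta-\alpha>1$. For \eqref{S2} with $\alpha<\beta$, put $t_k=s+2^{-k}(t-s)$ and write $(S_{t,s}-\id)y=\sum_{k\ge0}(S_{t_k,t_{k+1}}-\id)S_{t_{k+1},s}y$. The $k$-th term is $\lesssim(t_k-s)^{\beta-\alpha}|y|_\beta$ in $\BB_\alpha$.
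\end{rem}

\subsection{Assumptions and main results}

A rough path $\X=(X,\XX)$ consists of a $\gamma$-H\"older path $X\colon[0,T]\to\R^d$, with increments $X_{t,s}=X_t-X_s$, and a continuous $\R^{d\times d}$-valued map $\XX$ with $|\XX_{t,s}|\lesssim(t-s)^{2\gamma}$ which satisfies Chen's relation
\begin{equation}\label{chen}
\XX^{ij}_{t,s}-\XX^{ij}_{t,r}-\XX^{ij}_{r,s}=X^i_{t,r}X^j_{r,s},\qquad s\le r\le t.
\end{equation}
For two-parameter maps we write $[g]_{\kappa}=\sup_{s<t}|g_{t,s}|/(t-s)^\kappa$, and $[g]_{\kappa,\alpha}$ if the norm is that of $\BB_\alpha$. For a path, these seminorms are applied to its increments. We set $\varrho_\gamma(\X,\tilde\X)=[X-\tilde X]_\gamma+[\XX-\tilde\XX]_{2\gamma}$ and $\varrho_\gamma(\X)=\varrho_\gamma(\X,0)$.

\begin{ass}\label{ass:F}
There are $\sigma<\gamma$ and $\delta<1$ with the following properties. For $\alpha\in[-2\gamma,0]$, each $F_i\colon\BB_\alpha\to\BB_{\alpha-\sigma}$ is three times Fr\'echet differentiable, and $F_i$ and its derivatives are bounded on bounded sets. The map $N\colon\BB_0\to\BB_{-\delta}$ is Lipschitz on bounded sets.
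\end{ass}

Put $G_{ij}(y)=DF_i(y)F_j(y)$. For a $\BB_0$-valued function $u$ and a partition $\pi$ of $[s,t]$, define
\begin{gather*}
P_{t,s}(y)=F(y)\cdot X_{t,s}+G(y):\XX_{t,s},\qquad
I^\pi_{t,s}=\sum_{[p,q]\in\pi}S_{t,p}P_{q,p}(u_p),\\
R^u_{t,s}=u_t-u_s-F(u_s)\cdot X_{t,s},\qquad
[u]=\sup_{s<t}\Big(\frac{|u_t-u_s|_{-\gamma}}{(t-s)^\gamma}+\frac{|R^u_{t,s}|_{-2\gamma}}{(t-s)^{2\gamma}}\Big).
\end{gather*}

\begin{defn}\label{def:sol}
A path $u\in\CC([0,T'],\BB_0)$ is \emph{controlled} if $[u]<\infty$. It is a \emph{mild solution} if, in addition, \eqref{mild} holds for every $t\le T'$, the last integral being the limit of $I^\pi_{t,0}$ in $\BB_{-2\gamma-\sigma}$ as $|\pi|\to0$.
\end{defn}

This is the notion of solution in \cite{GHN}. There $(u,F(u))$ is called controlled if $u\in\CC(\BB_0)$, $F(u)\in\CC(\BB_{-\gamma})\cap\CC^\gamma(\BB_{-2\gamma})$ and $[R^u]_{\gamma,-\gamma}+[R^u]_{2\gamma,-2\gamma}<\infty$. Since $F(u)$ is continuous in $\BB_{-\gamma}$, the conditions on $R^u$ are equivalent to $[u]<\infty$. The H\"older condition on $F(u)$ then follows, as $F\colon\BB_{-\gamma}\to\BB_{-2\gamma}$ is Lipschitz on bounded sets. The rough convolution of $(F(u),G(u))$ is defined in \cite{GHN} as the same limit.

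Assumptions \ref{ass:S} and \ref{ass:F} are in force from now on. The main result is \cite[Theorems 2.15 and 5.1]{GHN}.

\begin{thm}[Existence and uniqueness]\label{thm:main}
Let $x\in\BB_0$. There are an interval $J$, equal to $[0,T]$ or to $[0,\tau)$ with $0<\tau\le T$, and a path $u\in\CC(J,\BB_0)$, such that the mild solutions starting from $x$ are exactly the restrictions of $u$ to the intervals $[0,T']\subset J$. If $J=[0,\tau)$, then $|u_t|_0\to\infty$ as $t\uparrow\tau$. Moreover, the sums $I^\pi_{t,0}$ converge in $\BB_0$.
\end{thm}

Initial data in another space $\BB_\alpha$ are covered by relabelling the scale. The range $\gamma\le1/2$ is that of \cite[Theorem 5.1]{GHN}. For larger $\gamma$ and $F=0$, only constant paths would be controlled.

The next two statements complete the Metatheorem. They are not needed for Theorem \ref{thm:main}.

\begin{thm}[Continuity]\label{thm:stab}
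Let $u,\tilde u$ be mild solutions on $[0,T']$ with data $(x,\X)$ and $(\tilde x,\tilde\X)$. Suppose that $\sup_t|u_t|_0$, $\sup_t|\tilde u_t|_0$, $\varrho_\gamma(\X)$ and $\varrho_\gamma(\tilde\X)$ are at most $b$. Then, with $R^{\tilde u}$ formed using $\tilde X$,
\[
\sup_t|u_t-\tilde u_t|_0+[u-\tilde u]_{\gamma,-\gamma}+[R^u-R^{\tilde u}]_{2\gamma,-2\gamma}\lesssim_b|x-\tilde x|_0+\varrho_\gamma(\X,\tilde\X).
\]
\end{thm}

\begin{thm}[Weak solutions]\label{thm:weak}
Suppose that $L\in\CC([0,T],\LL(\BB_0,\BB_{-1}))$ and that $\partial_tS_{t,s}y=L_tS_{t,s}y$ in $\BB_{-1}$ for $y\in\BB_0$. Let $\nu=\max\{1,2\gamma+\sigma\}$. A controlled path $u$ is a mild solution if and only if, for all $t$ and all $\varphi\in\BB_{-\nu}^*$,
\begin{equation}\label{weak}
\langle u_t-x,\varphi\rangle=\int_0^t\langle L_ru_r+N(u_r),\varphi\rangle\,dr+\lim_{|\pi|\to0}\sum_{[p,q]\in\pi}\langle P_{q,p}(u_p),\varphi\rangle ,
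\end{equation}
where $\pi$ ranges over the partitions of $[0,t]$.
\end{thm}

\section{An estimate for Riemann sums and its consequences}\label{sec:sums}

\subsection{Elementary bounds}

Let $\eps=\min\{\gamma-\sigma,\,1-\delta,\,3\gamma-1\}$ and fix any $\eta\in(0,\eps)$. Increasing $\sigma$ and $\delta$ preserves Assumption \ref{ass:F}, so we may suppose that
\[
\sigma=\gamma-\eps\ge0,\qquad\delta=1-\eps,\qquad a:=2\gamma+\sigma=3\gamma-\eps\in[1,3\gamma).
\]
This weakens the topology in Definition \ref{def:sol}. Nothing is lost, since Proposition \ref{prop:char} will upgrade the convergence to $\BB_0$.

For $|y|_0,|z|_0\le R$ and $w\in\BB_{-2\gamma}$ we have
\begin{align}
|F(y)|_{-\sigma}+|G(y)|_{-\gamma-\sigma}&\lesssim_R1,\label{F1}\\
|G(z)-G(y)|_{-a}&\lesssim_R|z-y|_{-\gamma},\label{F2}\\
|F(z)-F(y)-DF(y)w|_{-a}&\lesssim_R|z-y|_{-2\gamma}^2+|z-y-w|_{-2\gamma}.\label{F3}
\end{align}
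For \eqref{F1}, let $DF(y)$ act on $\BB_{-\gamma}\supset\BB_{-\sigma}$. For \eqref{F2}, use that $DF\colon\BB_{-2\gamma}\to\LL(\BB_{-2\gamma},\BB_{-a})$ and $F\colon\BB_{-\gamma}\to\BB_{-2\gamma}$ are Lipschitz on bounded sets. Estimate \eqref{F3} is Taylor's formula in $\BB_{-2\gamma}$.

For $h>0$ and $y\in\BB_0$ put
\[
\|y\|_h=|y|_0+h^{-1}|y|_{-1}.
\]
By \eqref{interp},
\begin{equation}\label{para}
|y|_{-\theta}\lesssim h^\theta\|y\|_h,\qquad\theta\in[0,1].
\end{equation}
By \eqref{S1}, if $f$ is piecewise continuous in $\BB_{-\delta}$ with $|f_r|_{-\delta}\le1$, then
\begin{equation}\label{drift}
\Big|\int_s^tS_{t,r}f_r\,dr\Big|_0\lesssim(t-s)^\eps,\qquad\Big\|\int_s^tS_{t,r}f_r\,dr\Big\|_{t-s}\lesssim1 .
\end{equation}

\begin{rem}\label{rem:const}
In this section and in Proposition \ref{prop:apriori}, the constants depend on the data only through $T$, $d$, the exponents, a bound for $\varrho_\gamma(\X)$, the constants in the embeddings and in \eqref{interp}--\eqref{S2}, and bounds on balls for $F$, $DF$, $D^2F$ and $N$. Neither $D^3F$ nor the Lipschitz constant of $N$ enters.
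\end{rem}

\subsection{Two lemmas on finite sums}

\begin{lem}\label{lem:sum}
Let $[p,q]$ run through finitely many non-overlapping subintervals of $[s,t]$, and suppose that $\|e_{q,p}\|_{q-p}\le A(q-p)^\eta$. Then
\[
\Big\|\sum S_{t,q}e_{q,p}\Big\|_{t-s}\lesssim A(t-s)^\eta.
\]
\end{lem}

\begin{proof}
Write $e=e_{q,p}$. We have $|S_{t,q}e|_{-1}\lesssim A(q-p)^{1+\eta}$, and these bounds add up to at most $A(t-s)^{1+\eta}$. Next, splitting $t-p=(t-q)+(q-p)$ and using \eqref{S1},
\[
(t-p)|S_{t,q}e|_0\lesssim|e|_{-1}+(q-p)|e|_0\le A(q-p)^{1+\eta}.
\]
Hence $|S_{t,q}e|_0\lesssim A(q-p)(t-p)^{\eta-1}\le A\int_p^q(t-r)^{\eta-1}dr$. These bounds add up to at most $A(t-s)^\eta/\eta$.
\end{proof}

For $\ell>0$, let $\pi(\ell)$ be the partition of $[s,t]$ formed by $s$ and those of the points $t,t-\ell,t-2\ell,\dots$ which exceed $s$. Its first interval may be shorter than the others.

\begin{lem}\label{lem:riemann}
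Suppose that $|u|_0\le R$ and $[u]\le K$ on the set $\pi(\ell)\setminus\{t\}$. Then
\begin{align}
\big\|I^{\pi(\ell)}_{t,s}-I^{\pi(2\ell)}_{t,s}\big\|_{t-s}&\lesssim_{R,K}\ell^{\eps-\eta}(t-s)^\eta,\label{level}\\
\big\|I^{\pi(\ell)}_{t,s}-S_{t,s}P_{t,s}(u_s)\big\|_{t-s}&\lesssim_{R,K}(t-s)^\eps.\label{total}
\end{align}
\end{lem}

\begin{proof}
Let $m$ be a point of $\pi(\ell)\setminus\pi(2\ell)$ and let $p<m<q$ be its neighbours, so that $m-p\le q-m=\ell$. Put
\[
Q=P_{q,p}(u_p)-P_{m,p}(u_p)=F(u_p)\cdot X_{q,m}+G(u_p):(\XX_{q,p}-\XX_{m,p}).
\]
Removing $m$ subtracts $S_{t,m}D_m$ from the Riemann sum, where $D_m=P_{q,m}(u_m)-S_{m,p}Q$. With $w=F(u_p)\cdot X_{m,p}$, Chen's relation gives
\[
P_{q,m}(u_m)-Q=\big(F(u_m)-F(u_p)-DF(u_p)w\big)\cdot X_{q,m}+\big(G(u_m)-G(u_p)\big):\XX_{q,m}.
\]
Therefore, by \eqref{F2} and \eqref{F3},
\begin{equation}\label{defect}
|P_{q,m}(u_m)-Q|_{-a}\lesssim_{R,K}\ell^{3\gamma}.
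\end{equation}
By \eqref{S2} and \eqref{F1}, also $|(\id-S_{m,p})Q|_{-a}\lesssim_R\ell^{2\gamma}\ell^\gamma+\ell^\gamma\ell^{2\gamma}$. Thus $|D_m|_{-a}\lesssim_{R,K}\ell^{3\gamma}$. Since $a\ge1$, \eqref{S1} yields
\[
\|S_{q,m}D_m\|_\ell\lesssim_{R,K}\ell^{3\gamma-a}=\ell^{\eps-\eta}\ell^\eta .
\]
Lemma \ref{lem:sum}, applied to the intervals $[m,q]$, now gives \eqref{level}. The partition $\pi(2^j\ell)$ is trivial once $2^j\ell\ge t-s$. Summing \eqref{level} over the scales $2^j\ell<t-s$, $j\ge0$, gives \eqref{total}.
\end{proof}

\subsection{A local characterization of solutions}

Let $\T$ be either an interval $[0,T']$ or a grid $\{0,h,\dots,kh\}$. A \emph{path} on $\T$ is a continuous map $u\colon\T\to\BB_0$. We extend it by $\bar u_r=S_{r,p}u_p$, where $p$ is the last point of $\T$ with $p\le r$. On an interval, $\bar u=u$. For $s<t$ in $\T$, define the drift and the \emph{remainder}
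\[
\NN_{t,s}=\int_s^tS_{t,r}N(\bar u_r)\,dr,\qquad
E_{t,s}=u_t-S_{t,s}\big(u_s+P_{t,s}(u_s)\big)-\NN_{t,s}\ \in\BB_0.
\]
We write $E^u$ when the path has to be specified. If $\pi\subset\T$ is a partition of $[s,t]$, telescoping gives
\begin{equation}\label{tele}
\sum_{[p,q]\in\pi}S_{t,q}E_{q,p}=u_t-S_{t,s}u_s-\NN_{t,s}-I^\pi_{t,s}
=E_{t,s}-\big(I^\pi_{t,s}-S_{t,s}P_{t,s}(u_s)\big).
\end{equation}

\begin{lem}\label{lem:control}
If $|u|_0\le R$ on $\T\cap[s,t)$, then
\begin{align}
|u_t-S_{t,s}u_s|_0&\le C_R(t-s)^\eps+\|E_{t,s}\|_{t-s},\label{Ca}\\
\frac{|u_t-u_s|_{-\gamma}}{(t-s)^\gamma}+\frac{|R^u_{t,s}|_{-2\gamma}}{(t-s)^{2\gamma}}&\le C_R\big(1+\|E_{t,s}\|_{t-s}\big).\label{Cb}
\end{align}
\end{lem}

\begin{proof}
Let $\ell=t-s$ and $Y=S_{t,s}P_{t,s}(u_s)$. By \eqref{F1}, \eqref{S1} and \eqref{S2},
\[
|Y|_0\lesssim_R\ell^\eps,\qquad|Y|_{-\gamma}\lesssim_R\ell^\gamma,\qquad|Y-F(u_s)\cdot X_{t,s}|_{-2\gamma}\lesssim_R\ell^{2\gamma}.
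\]
The first bound and \eqref{drift} give \eqref{Ca}. Next, $u_t-u_s=Y+Z$ with $Z=(S_{t,s}-\id)u_s+\NN_{t,s}+E_{t,s}$, and $\|Z\|_\ell\lesssim_R1+\|E_{t,s}\|_\ell$ by \eqref{S2} and \eqref{drift}. Applying \eqref{para} to $Z$ with $\theta=\gamma$ and $\theta=2\gamma$ gives \eqref{Cb}.
\end{proof}

\begin{prop}\label{prop:char}
A path $u$ on $[0,T']$ with $u_0=x$ is a mild solution if and only if, for some $A$,
\begin{equation}\label{davie}
\|E_{t,s}\|_{t-s}\le A(t-s)^\eps\qquad\text{for all }s<t.
\end{equation}
In that case the sums $I^\pi_{t,0}$ converge in $\BB_0$.
\end{prop}

\begin{proof}
Assume \eqref{davie}. Then $u$ is controlled by \eqref{Cb}. By Lemma \ref{lem:sum}, the left side of \eqref{tele} is $O(|\pi|^{\eps-\eta})$ in $\BB_0$. For $s=0$ this is \eqref{mild}.

Conversely, let $u$ be a mild solution. Using \eqref{mild} at times $s$ and $t$, with partitions that contain $s$, we find that $I^\pi_{t,s}\to u_t-S_{t,s}u_s-\NN_{t,s}$ in $\BB_{-a}$. So $E_{t,s}$ is the limit in $\BB_{-a}$ of $I^{\pi(\ell)}_{t,s}-S_{t,s}P_{t,s}(u_s)$ along $\ell=2^{-n}(t-s)$. By \eqref{level} this sequence also converges for $\|\cdot\|_{t-s}$, and \eqref{total} gives \eqref{davie}.
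\end{proof}

\section{Subcritical equations: proof of Theorem \ref{thm:main}}\label{sec:proof}

On a grid of mesh $h$, the \emph{scheme} started from $x$ is the path with $u_0=x$ and $E_{p+h,p}=0$ at every step. Explicitly,
\[
u_{p+h}=S_{p+h,p}\big(u_p+P_{p+h,p}(u_p)\big)+\int_p^{p+h}S_{p+h,r}N(S_{r,p}u_p)\,dr .
\]

\subsection{The a priori estimate}

\begin{prop}\label{prop:apriori}
For every $b>0$ there are $R,K$ and $T_*>0$ with the following property. Let $u$ be a path on a grid of mesh $h$ in $[0,T_*]$, with $|u_0|_0\le b$ and $\|E_{p+h,p}\|_h\le h^\eta$ at every step. Then $|u|_0\le R$ and $[u]\le K$ on the grid. If $u$ is the scheme, it also satisfies \eqref{davie} on the grid, with $A$ independent of $h$.
\end{prop}

\begin{proof}
Let $M=\sup_{s\le t}|S_{t,s}|_{\LL(\BB_0)}$. Put $R=Mb+2$ and $K=2C_R$, with $C_R$ from Lemma \ref{lem:control}. We argue by induction along the grid. Suppose that $|u|_0\le R$ and $[u]\le K$ on the grid points before $t$, and let $s<t$ be a grid point. Apply \eqref{tele} with $\pi=\pi(h)$. Lemmas \ref{lem:sum} and \ref{lem:riemann} give
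\begin{equation}\label{induct}
\|E_{t,s}\|_{t-s}\le C(t-s)^\eta+C_{R,K}(t-s)^\eps .
\end{equation}
Choose $T_*$, independently of $t$ and $h$, so that $CT_*^\eta+C_{R,K}T_*^\eps\le1$ and $C_RT_*^\eps\le1$. Then \eqref{Ca} with $s=0$ gives $|u_t|_0\le R$, and \eqref{Cb} extends the bound $[u]\le K$ to the point $t$. This closes the induction. For the scheme, the first term in \eqref{induct} is absent.
\end{proof}

\subsection{Doubling the variables}

\begin{prop}\label{prop:double}
After decreasing $T_*=T_*(b)$, the following holds for all $\lambda\in(0,1]$. Let $u$ be the scheme on a grid of mesh $h$ in $[0,T_*]$, with $|u_0|_0\le b$. Let $v$ be a path on the same grid with $v_0=u_0$ and $\|E^v_{p+h,p}\|_h\le\lambda h^\eta$ at every step. Then $|u-v|_0\lesssim_b\lambda$ on the grid.
\end{prop}

\begin{proof}
Equip $\hat\BB_\alpha=\BB_\alpha\times\BB_\alpha$ with the norm
\begin{equation}\label{hat}
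|(y,z)|_\alpha=\max\{|y|_\alpha,\ |z|_\alpha,\ \lambda^{-1}|y-z|_\alpha\},
\end{equation}
and let $S$, $F$ and $N$ act on each component. The embeddings and \eqref{interp}--\eqref{S2} hold with the same constants, because they hold for each of the three terms in \eqref{hat}.

Let $\alpha\in[-2\gamma,0]$, $|(y,z)|_\alpha\le R$ and $|(y_j,z_j)|_\alpha\le1$. For $k=0,1,2$, the mean value inequality and multilinearity give
\[
\big|D^kF(y)(y_1,\dots,y_k)-D^kF(z)(z_1,\dots,z_k)\big|_{\alpha-\sigma}\le\lambda\big(R\sup|D^{k+1}F|+k\sup|D^kF|\big),
\]
the suprema being over the ball of radius $R$ in $\BB_\alpha$. Likewise $|N(y)-N(z)|_{-\delta}\lesssim_R\lambda$ if $|(y,z)|_0\le R$. So on the product scale $F$, $DF$, $D^2F$ and $N$ are bounded on balls, uniformly in $\lambda$. By Remark \ref{rem:const}, Proposition \ref{prop:apriori} holds there with constants $\hat R,\hat K,\hat T_*$ independent of $\lambda$.

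The path $(u,v)$ starts from a point of norm at most $b$. Its one-step remainders are $(0,E^v_{p+h,p})$, and their norm is $\lambda^{-1}\|E^v_{p+h,p}\|_h\le h^\eta$. Hence, if $T_*\le\hat T_*$, we get $\lambda^{-1}|u-v|_0\le\hat R$.
\end{proof}

\subsection{Existence, uniqueness and the maximal solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|x|_0\le b$, and take $T_*\le T$ as in Proposition \ref{prop:double}; any smaller time would do as well. Let $u^n$ be the scheme started from $x$ on the grid $\T_n\subset[0,T_*]$ of mesh $h=2^{-n}T_*$.

\smallskip
\emph{Step 1: comparison with the scheme.}
Let $v$ be a path on $[0,T_*]$, or on $\T_{n'}$ with $n'\ge n$, such that $v_0=x$, $|v|_0\le A$ and \eqref{davie} holds. We claim that, for $n\ge n_0(A)$,
\begin{equation}\label{compare}
\sup_{r\le T_*}|\bar v_r-\bar u^n_r|_0\lesssim_{A,b}h^{\eps-\eta}.
\end{equation}
Let $w$ be the restriction of $v$ to $\T_n$. Given $r$, let $p\le p'$ be the last points not exceeding $r$ in $\T_n$ and in the domain of $v$, respectively. By \eqref{Ca},
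\[
|\bar v_r-\bar w_r|_0=|S_{r,p'}(v_{p'}-S_{p',p}v_p)|_0\lesssim_Ah^\eps .
\]
Over a step of $\T_n$, the remainders of $v$ and $w$ differ only through the drift. Since $N$ is Lipschitz on balls, \eqref{drift} gives $\|E^w_{p+h,p}\|_h\le C_Ah^\eps$. Proposition \ref{prop:double} with $\lambda=C_Ah^{\eps-\eta}$ bounds $w-u^n$ on $\T_n$, and hence $\bar w-\bar u^n$ on $[0,T_*]$. This proves \eqref{compare}.

\smallskip
\emph{Step 2: existence.}
By Proposition \ref{prop:apriori}, we may take $v=u^{n'}$ in \eqref{compare}, with $A$ independent of $n'$. So $\bar u^n$ converges uniformly in $\BB_0$ to some $u$. Each $\bar u^n$ is continuous apart from jumps at the grid points, and these are $O(h^\eps)$ by \eqref{Ca}. Thus $u$ is continuous.

The bound \eqref{davie} for $u^n$ passes to the limit when $s<t$ belong to $\bigcup_n\T_n$. It extends to all $s<t$ because $E^u_{t,s}$ is continuous in $\BB_0$ on $\{s<t\}$. Indeed, $P_{t,s}(u_s)$ and $N(u_r)$ are continuous in $\BB_{-a}$; the map $S_{t,s}\colon\BB_{-a}\to\BB_0$ is strongly continuous on $\{s<t\}$, by \eqref{S1} and density; and the integrand of $\NN_{t,s}$ is $O((t-r)^{-\delta})$. By Proposition \ref{prop:char}, $u$ is a mild solution on $[0,T_*]$, and its Riemann sums converge in $\BB_0$.

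\smallskip
\emph{Step 3: uniqueness.}
By Proposition \ref{prop:char}, \eqref{compare} applies to every mild solution $v$ on $[0,T_*]$. Hence $v=\lim\bar u^n$. Our constants do not depend on the starting time, and \eqref{davie} is inherited by subintervals. So, given two solutions on $[0,T']$, we take for $b$ a bound on both and repeat the argument finitely many times to see that they coincide.

\smallskip
\emph{Step 4: the maximal solution.}
The remainder of a bounded path is bounded in $\BB_0$, so \eqref{davie} needs to be checked only for small $t-s$. Consequently, solutions which agree on an overlap of positive length can be glued. Let $J$ be the union of all intervals $[0,T']$ which carry a solution, and let $\tau=\sup J$. By Step 3 these solutions define a path $u$ on $J$.

Suppose that $|u_s|_0\le b$ for some $b$ and for times $s<\tau$ arbitrarily close to $\tau$. Restart from such a time with $\tau-s<T_*(b)$. The new solution agrees with $u$ on $[s,\tau)$, and gluing gives a solution on $[0,\min\{s+T_*(b),T\}]$. This forces $J=[0,T]$. In the remaining case $|u_t|_0\to\infty$ as $t\uparrow\tau$, and then $J=[0,\tau)$.
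\end{proof}

\begin{rem}
Since $\eta>0$ is arbitrary, \eqref{compare} shows that the scheme converges in $\BB_0$, on a short interval, at every rate below $\min\{\gamma-\sigma,1-\delta,3\gamma-1\}$.
\end{rem}

\subsection{Continuity and weak solutions: proofs of Theorems \ref{thm:stab} and \ref{thm:weak}}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\lambda=|x-\tilde x|_0+\varrho_\gamma(\X,\tilde\X)$, which we may assume to be positive. Use the norms \eqref{hat}; the bounds obtained above for the product scale and its coefficients hold for every $\lambda>0$. Drive the first component by $\X$ and the second by $\tilde\X$. Multiplication by an increment of the driver then becomes one of the operators
\[
(y,z)\mapsto(X^i_{t,s}y,\tilde X^i_{t,s}z),\qquad(y,z)\mapsto(\XX^{ij}_{t,s}y,\tilde\XX^{ij}_{t,s}z).
\]
Writing $X^iy-\tilde X^iz=X^i(y-z)+(X^i-\tilde X^i)z$, and likewise for $\XX$, we see that their norms on $\hat\BB_\alpha$ are at most $(b+1)(t-s)^\gamma$ and $(b+1)(t-s)^{2\gamma}$. The identities in Section \ref{sec:sums} hold componentwise, and the estimates use the driver only through these two bounds.

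Proposition \ref{prop:apriori} therefore applies to the pair of schemes, whose initial norm is at most $\max\{b,1\}$, with constants independent of $\lambda$. Reading off the third term in \eqref{hat} and letting the mesh tend to zero, we obtain the asserted estimate on an interval of length $T_*(b)$. Repeating this from the successive multiples of $T_*/2$ bounds the supremum on $[0,T']$ and all increments with $t-s\le T_*/2$. Longer increments are bounded using the supremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $u$ be controlled and put
\[
W_{t,s}=u_t-u_s-\int_s^t(L_ru_r+N(u_r))\,dr-P_{t,s}(u_s).
\]
Then
\[
W_{t,s}-E_{t,s}=\int_s^tL_r(S_{r,s}u_s-u_r)\,dr+\int_s^t(S_{t,r}-\id)N(u_r)\,dr+(S_{t,s}-\id)P_{t,s}(u_s).
\]
In $\BB_{-1}$, the first term is $o(t-s)$ uniformly in $s$, by uniform continuity of $(r,s)\mapsto S_{r,s}u_s-u_r$ in $\BB_0$. The other two are $O((t-s)^{1+\eps})$ by \eqref{S2} and \eqref{F1}. If $u$ is a mild solution, \eqref{davie} gives $|W_{t,s}|_{-1}=o(t-s)$, and summing over a partition gives \eqref{weak}.

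Conversely, assume \eqref{weak}. It holds in particular for $\varphi\in\BB_{-a}^*$, since $\nu\le a$. It shows that $W_{t,s}$ is the weak limit in $\BB_{-a}$ of $\sum_{[p,q]\in\pi}P_{q,p}(u_p)-P_{t,s}(u_s)$ along the dyadic partitions of $[s,t]$. By \eqref{defect}, the $n$-th refinement changes this expression by $O(2^n(2^{-n}(t-s))^{3\gamma})$ in $\BB_{-a}$. Hence $|W_{t,s}|_{-a}\lesssim(t-s)^{3\gamma}$, and so $|E_{t,s}|_{-a}=o(t-s)$ uniformly in $s$. The left side of \eqref{tele} then tends to zero in $\BB_{-a}$ with the mesh, which for $s=0$ is \eqref{mild}.
\end{proof}

\end{document}
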